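\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bT}{\mathbf T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\elem}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\GF}{GF}

\title[Frame templates over prime fields]{A short proof of the Nelson--Walsh theorem on frame templates and geometry minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nelson and Walsh proved that a frame template over a prime field is degenerate, describes only lifts of frame matroids, or generates a specific family of extensions of lifted Dowling geometries. We give a short proof that applies directly to an arbitrary template, with no reduction to a normal form. Under the same structural hypothesis that they assume, we recover their extremal functions and extremal matroids for excluding a projective or affine geometry.
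\end{abstract}

\maketitle

\section{Introduction}

Geelen, Gerards and Whittle \cite{ggw} proposed frame templates as a description of the highly connected members of minor-closed classes of matroids over a finite field. The main theorem of Nelson and Walsh \cite[Theorem 7.1]{nw} concerns templates over a prime field. Unless the template is degenerate, either all of its matroids are lifts of frame matroids by a prescribed number of rows, or its minors include a specific extension of every large lifted Dowling geometry. We give a short, self-contained proof of this result, which is Theorem~\ref{main} below.

The theorem is of interest because of its extremal consequences. These depend, here as in \cite{nw}, on a structural statement of Geelen, Gerards and Whittle (Hypothesis~\ref{structure}). The following is the simplest of them.

\begin{theorem}\label{binary}
Assume Hypothesis~\ref{structure}. For fixed $t\ge0$ and large $n$, a simple rank-$n$ binary matroid without a $\PG(t+2,2)$-minor has at most $2^t\binom{n-t+1}{2}+2^t-1$ elements.
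\end{theorem}

Throughout, $p$ is a prime, $\bF=\GF(p)$, and $\Gamma$ is a subgroup of $\bF^*$. The \emph{extremal function} $h_{\cM}(n)$ of a class $\cM$ is the largest size of a simple member of rank at most $n$, and a simple member $M$ with $|M|=h_{\cM}(r(M))$ is \emph{extremal}. In Section~\ref{frames} we define the lifted Dowling geometry $\DG(n,\Gamma)^t$, which has rank $n$ and size
\[
f_{\Gamma,t}(n)=p^t\left(|\Gamma|\tbinom{n-t}{2}+n-t\right)+\tfrac{p^t-1}{p-1}.
\]
The next statement contains Theorem~\ref{binary} and collects \cite[Theorems 1.3--1.5]{nw}.

\begin{theorem}\label{geometries}
Assume Hypothesis~\ref{structure}. Let $t\ge0$, and take $p$, $N_t$ and $\Gamma$ from one row of the table.
\begin{center}
\begin{tabular}{c|c|c}
$p$ & $N_t$ & $\Gamma$\\ \hline
$2$ & $\PG(t+2,2)$ or $\AG(t+3,2)$ & $\bF^*$\\
$3$ & $\AG(t+2,3)$ & $\bF^*$\\
$\ge3$ & $\PG(t+1,p)$ & the squares in $\bF^*$\\
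$\ge5$ & $\AG(t+1,p)$ & the squares in $\bF^*$
\end{tabular}
\end{center}
Let $\cM$ consist of the $\bF$-representable matroids without an $N_t$-minor. For large $n$ we have $h_{\cM}(n)=f_{\Gamma,t}(n)$, and $\DG(n,\Gamma)^t$ is the only extremal matroid of rank $n$ in $\cM$.
\end{theorem}

We deduce this from Theorem~\ref{classes}, which is the result \cite[Theorem 8.1]{nw} on general quadratic classes.

Nelson and Walsh state their main theorem for \emph{reduced} templates, and use six lemmas to bring a template to that form. They handle templates whose parameter $\Delta$ is nonzero by constructing arbitrary extensions of Dowling geometries, and the remaining templates by a matrix computation. They also need a pigeonhole argument for extension vectors of unbounded support.

We replace all of these steps by one construction, Lemma~\ref{completion}. It takes any matroid of a nondegenerate template and exhibits it as a minor of a matroid spanned by a lifted Dowling geometry, without leaving the minor-closure of the template. If the given matroid is not a lift of the required kind, then some vector $w$ lies outside this geometry. The geometry can be enlarged while $w$ stays fixed, so it only remains to inspect three coordinates of $w$. The proof of Theorem~\ref{main} uses just Lemmas~\ref{closed}, \ref{extension} and~\ref{completion}. For the applications, the elementary Lemma~\ref{connected} replaces the connectivity theorem of Geelen and Nelson \cite{gn} that is quoted in \cite{nw}.

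Several ingredients come from earlier work. The contraction in the second step of Lemma~\ref{completion} is used for reduced templates with $\Delta=0$ in \cite[Section 7]{nw}, and for `lifted' templates in \cite[Section 3]{cgovz}. The nearest precedent for the lemma itself is Grace's description \cite[Section 9]{grace} of templates with trivial groups by extensions of cliques. Our nondegeneracy condition corresponds to the `refined' templates of Grace and van Zwam \cite{gvz}. The calculations in Lemmas~\ref{extension}, \ref{locate} and~\ref{density}, the treatment of degenerate templates, and the outline of Section~\ref{prime} are adapted from \cite{nw}, whose binary case goes back to \cite{walsh}.

\section{Preliminaries}

Undefined terms are as in Oxley \cite{oxley}. We write $\elem(M)$ for the number of points of $M$, and $\spn{S}$ for the linear span of $S$.

\subsection*{Represented Matroids}
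A \emph{matroid} will be a finite family $(v_e:e\in E)$ of vectors over $\bF$, considered up to nonzero scalings of the vectors and linear isomorphisms of their span. In particular, a finite set of vectors is a matroid. Contraction is passage to a quotient space. The \emph{row space} is the subspace $U$ of $\bF^E$ formed by the vectors $(\varphi(v_e):e\in E)$ for linear functionals $\varphi$. The dual matroid consists of the images of the unit vectors in $\bF^E/U$.

Up to simplification, a projective geometry is a whole vector space and an affine geometry is the complement of a hyperplane. These are their only representations over $\bF$. For projective geometries this follows by counting points. For affine geometries, inclusion--exclusion shows that the rank function determines the number of functionals on the span that vanish on no element. Every representation therefore avoids a hyperplane, and we can again count points. So excluding a geometry has the same meaning for abstract and represented matroids.

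\subsection*{Connectivity}
A matroid $M$ of rank at least $k$ is \emph{vertically $k$-connected} unless its ground set has a partition into two nonspanning sets whose ranks sum to less than $r(M)+k-1$. The next lemma starts from a convexity estimate that is also used in \cite{gn,nw}.

\begin{lemma}\label{connected}
Let $\cM$ be a minor-closed class with members of every rank, let $k\ge1$, and let $q$ be a real quadratic with positive leading coefficient. If $\elem(M)\le q(r(M))$ for all vertically $k$-connected $M\in\cM$ of large rank, then $\elem(M)<q(r(M))$ for all other $M\in\cM$ of large rank.
\end{lemma}
\begin{proof}
Let $2\eta$ be the leading coefficient of $q$, and let $g(n)$ be the maximum of $\elem(M)-q(n)$ over the rank-$n$ members of $\cM$. Suppose that $M\in\cM$ has large rank $n$ and is not vertically $k$-connected. Then $E(M)$ is the union of sets of ranks $a\le b<n$ with $a+b=n+j$ and $0\le j\le k$. Put $d=n-b\ge1$. Since $b\ge n/2$,
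\[
n^2-a^2-b^2=2d(b-j)-j^2\ge d(n-2k)-k^2.
\]
The other terms of $q(n)-q(a)-q(b)$ are bounded, so for large $n$,
\begin{equation}\label{split}
\elem(M)-q(n)\le g(a)+g(b)-\eta dn.
\end{equation}

Fix $n_0>2k$ beyond which \eqref{split} and the assumed bound both hold, and choose $\mu\ge0$ with $g(n)\le\mu$ for $n\le n_0$. By induction, $g(n)\le\mu\max(1,n-k)$ for all $n$. Indeed, if $n>n_0$ and $g(n)>0$, then $g(n)\le g(a)+g(b)\le\mu d+\mu(b-k)=\mu(n-k)$.

Hence $g(a)\le\mu d$ in \eqref{split}, and for large $n$ we obtain
\begin{equation}\label{drop}
\elem(M)-q(n)\le g(b)-1.
\end{equation}
So each large $n$ satisfies $g(n)\le\max(0,g(b)-1)$ for some $b$ with $n/2\le b<n$. It follows that $g$ is bounded above, and that $s=\limsup g(n)$ satisfies $s\le\max(0,s-1)$. Thus $s\le0$, and the right side of \eqref{drop} is eventually negative.
\end{proof}

\section{Frame matroids and extensions}\label{frames}

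Let $L$ be a subspace, and let $B$ be a finite set of vectors that is independent modulo $L$. Define $D(L,B)$ to be the set of vectors
\[
\ell+\sum_{b\in B}w_bb\qquad(\ell\in L,\ w_b\in\bF)
\]
for which either at most one $w_b$ is nonzero, or exactly two are nonzero and their ratio lies in $-\Gamma$. This set is closed under scaling. It is unchanged when a member of $B$ is translated by a vector of $L$ or multiplied by an element of $\Gamma$.

Let $\cG(\Gamma)^t$ be the class of matroids whose vectors lie in some $D(L,B)$ with $\dim L\le t$. In the language of \cite{nw}, these are represented by a $\Gamma$-frame matrix with at most $t$ arbitrary rows added. The class $\cG(\{1\})^0$ consists of the graphic matroids. If $\dim L=t$ and $|B|=n-t$, then the simplification of $D(L,B)$ is denoted $\DG(n,\Gamma)^t$. It has $f_{\Gamma,t}(n)$ elements.

\begin{lemma}\label{closed}
The class $\cG(\Gamma)^t$ is minor-closed. Each member of rank $n\ge t$ is a spanning family in some $D(L,B)$ with $\dim L=t$, and so simplifies to a restriction of $\DG(n,\Gamma)^t$.
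\end{lemma}
\begin{proof}
Contracting $v\in L$ maps $D(L,B)$ onto $D(L/\spn{v},B)$. Contracting any other vector of $D(L,B)$ substitutes $\ell$ or $\ell+\gamma b'$ for some $b\in B$, where $\ell\in L$, $\gamma\in\Gamma$ and $b'\in B-\{b\}$. This maps $D(L,B)$ onto $D(L,B-\{b\})$. The first assertion follows.

If a family $M$ in $D(L,B)$ is not spanning, then some vector of $L\cup B$ is outside its span, and contracting that vector does not change $M$. So we may assume that $M$ is spanning. If $\dim L<t$, apply the inclusion $D(L,B)\subseteq D(L+\spn{b},B-\{b\})$ repeatedly.
\end{proof}

\subsection*{Extensions}
Let $b_1,b_2,\dotsc$ denote distinct members of $B$. For $x\in\bF^*-\Gamma$, let $\cG(\Gamma)^t_{(x)}$ be the class of minors of the matroids obtained by adding $xb_2-b_1$ to $\DG(n,\Gamma)^t$, as $n$ varies. Define $\cG(\Gamma)^t_{\square}$ in the same way from the vector $b_1+b_2+b_3$. The \emph{extension classes} of $(\Gamma,t)$ are the classes $\cG(\Gamma)^t_{(x)}$ if $\Gamma\ne\bF^*$, and the single class $\cG(\Gamma)^t_{\square}$ if $\Gamma=\bF^*$.

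To add a set $B'$ of \emph{new coordinates} is to add a direct summand with basis $B'$ to the ambient space.

\begin{lemma}\label{extension}
Let $\dim L=t$, and let $w\in L+\spn{B}$ lie outside $D(L,B)$. If a minor-closed class contains $D(L,B\cup B')\cup\{w\}$ for every finite set $B'$ of new coordinates, then it contains an extension class of $(\Gamma,t)$.
\end{lemma}
\begin{proof}
The operations below do not involve $B'$, so they produce the same type of extension in every large rank. Write $w=\ell+\sum w_bb$. After translating some $b$ with $w_b\ne0$, we may assume that $\ell=0$. Contracting $b$ erases the coordinate $w_b$. If two nonzero coordinates have ratio $-x$ with $x\notin\Gamma$, then erasing the other coordinates in $B$ gives $\cG(\Gamma)^t_{(x)}$.

Otherwise $w$ has at least three nonzero coordinates. Keep three of them, $w_1,w_2,w_3$, and erase the other coordinates in $B$. The elements $-w_1/w_2$, $-w_2/w_3$ and $-w_3/w_1$ of $\Gamma$ have product $-1$, so $\Gamma$ contains $-1$ and each $w_i/w_j$. Scaling $w$, and multiplying $b_2$ and $b_3$ by elements of $\Gamma$, we obtain $w=b_1+b_2+b_3$. If $\Gamma=\bF^*$ we are done. If not, the sequence $1,2,\dotsc,p-1$ has consecutive terms $\gamma\in\Gamma$ and $\gamma+1\notin\Gamma$. Contracting $\gamma b_2-b_3$ turns $w$ into $b_1+(\gamma+1)b_2$, which gives $\cG(\Gamma)^t_{(x)}$ with $x=-(\gamma+1)$.
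\end{proof}

For the applications, we must locate the geometries in these classes.

\begin{lemma}\label{locate}
Let $N_t$ and $\Gamma$ be as in Theorem~\ref{geometries}. Then
\begin{enumerate}[(a)]
\item $N_t\notin\cG(\Gamma)^t$,
\item $N_t$ lies in every extension class of $(\Gamma,t)$, and
\item $N_t\in\cG(\Gamma')^{t'}$ whenever $p^{t'}|\Gamma'|>p^t|\Gamma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
View $N_t$ as a vector space or the complement of a hyperplane, so that $N_t=\bF^t\times N_0$. Note also that $D(\bF^t,B)=\bF^t\times D(0,B)$.

(a) The image of $N_t$ modulo any $t$-dimensional subspace of its span contains a copy of $N_0$. By Lemma~\ref{closed} it is therefore enough to treat $t=0$. If $\Gamma$ is the group of squares and $p$ is odd, then $\DG(2,\Gamma)^0$ has $(p+3)/2$ points, fewer than $N_0$. If $p=2$, then $\DG(3,\Gamma)^0$ has six points, while $\PG(2,2)$ has seven and is a minor of $\AG(3,2)$. Finally, $\AG(2,3)$ and $\DG(3,\GF(3)^*)^0$ both have nine points, but only the latter has a four-point line.

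(b) Let $w$ be the vector defining the extension class. It suffices to find $N_0$ in the image of some $D(0,B)$ modulo $w$, since we can then take the product with $\bF^t$.
\begin{itemize}
\item If $w=xb_2-b_1$ for a nonsquare $x$, take $|B|=3$. The image contains $b_2$, $b_3$, and $\gamma b_2-b_3$ and $\gamma xb_2-b_3$ for all $\gamma\in\Gamma$. These are all the points of a line.
\item If $p=2$, take $|B|=5$. Modulo $w$, the set $P=\{0,b_1,b_2,b_3\}$ is a subspace. Thus $(b_4+P)\cup(b_5+P)$ is $\AG(3,2)$, and $P\cup(b_4+P)$ is $\PG(2,2)$.
\item If $N_0=\AG(2,3)$, take $|B|=4$. The image contains every point of $\PG(2,3)$ other than $b_4\pm(b_1-b_2)$, so it contains the complement of the line through these two points.
\end{itemize}

(c) Either $t'>t$, or $t'=t$ and $\Gamma\ne\Gamma'=\bF^*$. In the second case $\cG(\Gamma')^{t}$ contains the extension classes of $(\Gamma,t)$, and (b) applies. In the first case use $N_t=\bF^{t+1}\times N_{-1}$. The geometry $N_{-1}$ is a point, a triangle or a four-element circuit, so it is graphic, and $N_t\in\cG(\{1\})^{t+1}\subseteq\cG(\Gamma')^{t'}$.
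\end{proof}

\section{Frame Templates}

A \emph{template} over $\bF$ is a tuple $\Phi=(\Gamma,C,X,Y_0,Y_1,A_1,\Delta,\Lambda)$. Here $\Gamma\le\bF^*$, and $C,X,Y_0,Y_1$ are disjoint finite sets. With $K=C\cup Y_0\cup Y_1$, the remaining entries are a matrix $A_1\in\bF^{X\times K}$ and subspaces $\Delta\le\bF^K$ and $\Lambda\le\bF^X$. Put $c(\Phi)=|X\cup K|$.

A \emph{presentation} is built as follows. Choose a finite set $B$, identified with the standard basis of $\bF^B$, and a vector $\delta_b\in\Delta$ for each $b\in B$. In $\bF^X\oplus\bF^B$ define
\[
a_i=A_1[i]+\sum_{b\in B}\delta_b(i)\,b\quad(i\in K),\qquad W=\spn{a_i:i\in C},
\]
where $A_1[i]$ is column $i$ of $A_1$. Then choose a finite family consisting of
\begin{enumerate}[(i)]
\item the vector $a_y$, once for each $y\in Y_0$,
\item any vectors of $D(\Lambda,B)$, and
\item any vectors $a_y+b$ with $y\in Y_1$ and $b\in B$,
\end{enumerate}
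with repetition allowed in (ii) and (iii). The image of this family modulo $W$ is a matroid that \emph{conforms} to $\Phi$. This is the definition in \cite[Section 4]{nw}, read one column at a time: $B$ indexes the rows outside $X$, and the vectors of type (iii) are the columns there called $Z$. We write $\cM(\Phi)$ for the class of conforming matroids, $\ol{\cM(\Phi)}$ for the class of their minors, and $\cM^*(\Phi)$ for the class of their duals.

Part of $\Lambda$ may vanish modulo $W$ in every presentation. To allow for this, set
\[
Q=\{A_1u: u\in\Delta^\perp\text{ is supported on }C\},\qquad t(\Phi)=\dim\Lambda-\dim(\Lambda\cap Q).
\]
Since $\sum_iu_ia_i=A_1u+\sum_b(\delta_b\cdot u)b$, every presentation satisfies
\begin{equation}\label{kernel}
Q\subseteq W\cap\bF^X,\quad\text{with equality if the $\delta_b$ span $\Delta$.}
\end{equation}
A reduced template in the sense of \cite{nw} has $\Delta=\bF^C\times\Delta'$ for some $\Delta'$. In that case $Q=0$ and $t(\Phi)=\dim\Lambda$.

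Call $\Phi$ \emph{degenerate} if, for some $y\in Y_0$, the column $A_1[y]$ lies outside $\Lambda+\spn{A_1[i]:i\in C\cup Y_1}$.

The following is the prime-field case of \cite[Hypothesis 4.1]{nw}. It is a statement of Geelen, Gerards and Whittle \cite{ggw}, as amended by Grace and van Zwam \cite{gvz}. We use it only in Section~\ref{prime}.

\begin{hypothesis}\label{structure}
For each proper minor-closed class $\cM$ of matroids over $\bF$, there are integers $k,m$ and finite sets $\bT,\bT^*$ of templates with the following property. The classes $\cM(\Phi)$ for $\Phi\in\bT$ and $\cM^*(\Psi)$ for $\Psi\in\bT^*$ are subclasses of $\cM$, and together they include every simple, vertically $k$-connected member of $\cM$ that has an $M(K_m)$-minor.
\end{hypothesis}

\section{Density and Subclasses}

In this section $\Phi$ is a fixed template, $t=t(\Phi)$ and $c=c(\Phi)$. The first lemma is needed only for the applications.

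\begin{lemma}\label{density}
Let $M$ have rank $r$. If $M\in\cM(\Phi)$, then $\elem(M)\le f_{\Gamma,t}(r)+O(r)$. If $M\in\cM^*(\Phi)$, then $\elem(M)=O(r)$.
\end{lemma}
\begin{proof}
We may assume that $r\ge t$. Let $M\in\cM(\Phi)$, and consider a presentation modulo $Q$ instead of $W$. This family has rank at most $r+c$ and has at least $\elem(M)$ points. Its vectors of type (ii) form a member of $\cG(\Gamma)^t$, so they give at most $f_{\Gamma,t}(r+c)$ points. For fixed $y$, any $s$ distinct vectors $a_y+b$ have rank at least $s-1$. Types (i) and (iii) therefore give at most $c(r+c+1)$ points.

Now let $M^*$ have a presentation $(v_e:e\in E)$ and row space $U$. Replace $v_e$ by $0$ in type (i), by its $\bF^B$-component in type (ii), and by $b$ in type (iii). This gives a matroid $G\in\cG(\Gamma)^0$, with row space $U_0$, say. A functional that vanishes on $\bF^X$ and on every $a_i$ takes the same values on the two families. So $U_1=U\cap U_0$ has codimension at most $c$ in both $U$ and $U_0$. Comparing the images of the unit vectors in $\bF^E/U_1$ with those in $\bF^E/U$ and $\bF^E/U_0$, we obtain
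\[
\elem(M)\le p^c(\elem(G^*)+1)\quad\text{and}\quad r(G^*)\le r+c.
\]
Let $S=\si(G^*)$. By Lemma~\ref{closed}, $S^*$ is represented by a matrix with $|S|-r(S)$ independent rows and at most two nonzero entries per column. Each row is a linear dependency of the simple matroid $S$, so it has at least three nonzero entries. Thus $3(|S|-r(S))\le2|S|$, which says that $\elem(G^*)\le3r(G^*)$.
\end{proof}

The next lemma is the central step of the paper.

\begin{lemma}\label{completion}
Let $\Phi$ be nondegenerate and let $M\in\cM(\Phi)$. There are a $t$-dimensional space $L$, a set $B_0$ independent modulo $L$, and a family $M^+$ in $L+\spn{B_0}$ such that
\begin{itemize}
\item $M$ is a minor of $M^+$, and
\item for every finite set $B'$ of new coordinates, adding any vectors of $D(L,B_0\cup B')$ to $M^+$ gives a member of $\ol{\cM(\Phi)}$.
\end{itemize}
In particular, $\cG(\Gamma)^t\subseteq\ol{\cM(\Phi)}$.
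\end{lemma}
\begin{proof}
We enlarge a presentation of $M$ three times.

First, for each $\delta$ in a basis of $\Delta$, add a coordinate $b$ with $\delta_b=\delta$, extend the $a_i$ and the elements of types (i) and (iii) accordingly, and include $b$ as an element of type (ii). Let $M^+$ be the resulting conforming matroid. Contracting the new elements erases the new coordinates and returns $M$. From now on $B$, $a_i$ and $W$ refer to the presentation of $M^+$. Let $L$ be the image of $\Lambda$ in $V=(\bF^X\oplus\bF^B)/W$. By \eqref{kernel}, $\dim L=t$. Every coordinate added later will have $\delta_b=0$, and so will not alter the $a_i$, $W$ or $M^+$.

Second, for each $y\in Y_1$, add a coordinate $b_y$, include $a_y+b_y$ as an element of type (iii), and contract this element. The quotient space is again $V$: the vectors of $V$ are unchanged, and $b_y$ becomes $-a_y$. Let $V'$ be the subspace of $V$ spanned by $L$ and the image of $B^+=B\cup\{b_y:y\in Y_1\}$. It contains the images of $\Lambda$, of $\bF^B$, and of $a_i$ for each $i\in C\cup Y_1$. Since $a_i\equiv A_1[i]$ modulo $\bF^B$ and $\Phi$ is nondegenerate, it also contains the image of $a_y$ for each $y\in Y_0$. Hence $V'$ contains all of $M^+$. Choose a subset $B_0$ of $B^+$ that maps bijectively to a basis of $V'/L$, and identify it with its image in $V$.

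Third, add the coordinates $B'$. Every vector of $D(L,B_0\cup B')$ is the image of a vector of $D(\Lambda,B_0\cup B')$, and we may include any such vectors as elements of type (ii). This produces the required matroid as a contraction of a member of $\cM(\Phi)$.
\end{proof}

\section{The Main Result}

Since $t(\Phi)=\dim\Lambda$ when $\Phi$ is reduced, the following contains \cite[Theorem 7.1]{nw}.

\begin{theorem}\label{main}
Let $\Phi$ be any template over the prime field $\bF$, with group $\Gamma$, and put $t=t(\Phi)$ and $c=c(\Phi)$. If $\Phi$ is degenerate, then
\begin{enumerate}
\item[(1)] no member of $\cM(\Phi)$ of rank at least $c+1$ is vertically $(c+1)$-connected.
\end{enumerate}
Otherwise one of the following holds:
\begin{enumerate}
\item[(2)] $\ol{\cM(\Phi)}\subseteq\cG(\Gamma)^t$;
\item[(3)] $\Gamma=\bF^*$, and $\ol{\cM(\Phi)}$ contains $\cG(\Gamma)^t_{\square}$;
\item[(4)] $\Gamma\ne\bF^*$, and $\ol{\cM(\Phi)}$ contains $\cG(\Gamma)^t_{(x)}$ for some $x\in\bF^*-\Gamma$.
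\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\Phi$ is degenerate, and take a presentation of $M\in\cM(\Phi)$. There is a functional that vanishes on $\Lambda$, on $\bF^B$ and on $a_i$ for all $i\in C\cup Y_1$, but not on $a_y$ for some $y\in Y_0$. It vanishes on $W$ and on all elements of types (ii) and (iii), so these elements have rank at most $r(M)-1$ in $M$. The remaining elements have rank at most $c$. This gives (1).

Suppose that $\Phi$ is nondegenerate and that (2) fails. As $\cG(\Gamma)^t$ is minor-closed, some $M\in\cM(\Phi)$ is not in $\cG(\Gamma)^t$, and neither is the matroid $M^+$ given by Lemma~\ref{completion}. So $M^+$ has a vector $w$ outside $D(L,B_0)$. By the same lemma, $\ol{\cM(\Phi)}$ contains $D(L,B_0\cup B')\cup\{w\}$ for every $B'$. Lemma~\ref{extension} now gives (3) or (4).
\end{proof}

\section{Prime Geometries}\label{prime}

Besides Hypothesis~\ref{structure}, the applications use one outside result, due to Geelen and Whittle \cite{gw}: for each $m$ there is a constant $\beta$ such that every simple $\bF$-representable matroid $M$ with no $M(K_m)$-minor has $|M|\le\beta r(M)$.

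The next theorem covers all the classes called quadratic in \cite{nw}. The pair $(\Gamma,t)$ in its statement exists because $\cG(\{1\})^0\subseteq\cM$, while $\cG(\Gamma)^t$ contains every matroid of rank at most $t$.

\begin{theorem}\label{classes}
Assume Hypothesis~\ref{structure}. Let $\cM$ be a proper minor-closed class of matroids over $\bF$ that contains the graphic matroids. Choose $(\Gamma,t)$ to maximise $p^t|\Gamma|$ subject to $\cG(\Gamma)^t\subseteq\cM$. Then there is an integer $\alpha\ge0$ such that
\[
f_{\Gamma,t}(n)\le h_{\cM}(n)\le f_{\Gamma,t}(n)+\alpha n
\]
for large $n$. If $\cM$ contains no extension class of $(\Gamma,t)$, then we may take $\alpha=0$, and for large $n$ the only extremal matroid of rank $n$ is $\DG(n,\Gamma)^t$.
\end{theorem}
\begin{proof}
Write $f=f_{\Gamma,t}$. The lower bound holds since $\DG(n,\Gamma)^t\in\cM$. Take $k,m,\bT,\bT^*$ from the hypothesis, and increase $k$ so that $k>c(\Phi)$ for all $\Phi\in\bT$.

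Let $M\in\cM$ be simple and vertically $k$-connected, with large rank $r$ and with $|M|\ge f(r)$. By \cite{gw} it has an $M(K_m)$-minor, and by Lemma~\ref{density} it lies in no $\cM^*(\Psi)$ with $\Psi\in\bT^*$. So $M\in\cM(\Phi)$ for some $\Phi\in\bT$, and $\Phi$ is nondegenerate by Theorem~\ref{main}. Let $\Gamma'$ be its group and let $t'=t(\Phi)$. Lemma~\ref{completion} gives $\cG(\Gamma')^{t'}\subseteq\cM$, so $p^{t'}|\Gamma'|\le p^t|\Gamma|$. Lemma~\ref{density} gives
\[
f(r)\le|M|\le f_{\Gamma',t'}(r)+\alpha r,
\]
where $\alpha$ depends only on the finite set $\bT$. Comparing leading coefficients, we find that $p^{t'}|\Gamma'|=p^t|\Gamma|$. Since $\bF^*$ is cyclic of order prime to $p$, it follows that $t'=t$ and $\Gamma'=\Gamma$. Thus $|M|\le f(r)+\alpha r$, and Lemma~\ref{connected} extends this bound to all simple members of $\cM$ of large rank.

If $\cM$ contains no extension class of $(\Gamma,t)$, then $\Phi$ satisfies outcome (2) of Theorem~\ref{main}. Hence $M\cong\DG(r,\Gamma)^t$ by Lemma~\ref{closed}. We can now apply Lemma~\ref{connected} with $q=f$. It shows that a member of $\cM$ of large rank $n$ that is not vertically $k$-connected has fewer than $f(n)$ points, which completes the proof.
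\end{proof}

\begin{proof}[Proof of Theorems~\ref{binary} and~\ref{geometries}]
Let $\cM$ be the class of matroids over $\bF$ with no $N_t$-minor. By Lemmas~\ref{closed} and~\ref{locate}, it contains $\cG(\Gamma)^t$, the pair $(\Gamma,t)$ is the one chosen in Theorem~\ref{classes}, and $\cM$ contains no extension class of this pair. Theorem~\ref{classes} gives the result.
\end{proof}

\end{document}
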